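\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\mm}{\mathfrak m}

\title[Equations of coincident root loci]{Equations of coincident root loci for arbitrary multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the variety of binary forms of degree $N$ having $d$ roots of prescribed multiplicities. For arbitrary multiplicities we prove that its ideal has Castelnuovo--Mumford regularity at most $N+d-1$. In particular, the ideal is generated in degrees not exceeding the degree $2N-2$ of the discriminant. We prove also that the regularity is bounded by a constant depending on $d$ only, and that this constant is at least $2^d$. The boundedness theorem holds for products of powers of forms in any given number of variables.
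\end{abstract}

\maketitle

\section{Introduction}

Let $\mu=(\mu_1,\dots,\mu_d)$ be a partition of $N$ into $d<N$ parts. The {\it coincident root locus} $X_\mu\subset\PP^N$ consists of the binary forms $l_1^{\mu_1}\cdots l_d^{\mu_d}$, where the $l_i$ are linear. The problem of finding its equations goes back to Sylvester and Cayley \cite{Cay}. The simplest examples are the rational normal curve $X_{(N)}$, whose ideal is generated by quadrics, and the hypersurface $X_{(2,1,\dots,1)}$, which is given by the discriminant
$$\prod_{i<j}(x_i-x_j)^2,$$
of degree $2N-2$ in the coefficients of the form.

In the final section of \cite{SV2} Sergeev and Veselov point to the relation of this problem with Jack polynomials for special values of the parameter. For one multiple root the ideal has a basis of such polynomials, by a theorem of Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}. The case of two double roots was settled by Kasatani, Miwa, Sergeev and Veselov \cite{KMSV}, who drew attention to the problem for general $\mu$. The explanation found in \cite{SV1} uses the deformed Calogero--Moser operators, and it applies when there are at most two different multiplicities. The general locus is more complicated. For instance, it is never Cohen--Macaulay if there are four different multiplicities \cite{BCES}.

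Geometric methods have also given answers for special families. Weyman \cite{W} studied one multiple root. Abdesselam and Chipalkatti \cite{AC1,AC2} found the regularity for $d=2$, in any number of variables. Raicu, Sam, Weyman and Yang \cite{RSWY} showed that for equal multiplicities the ideal is generated in degree $d+1$. For general $\mu$ Chipalkatti \cite{Ch} described the homogeneous components of the ideal through the cohomology of a complex, and the cases with small $N$ are tabulated in \cite{LS}. We are not aware of an earlier bound for the degrees of the generators valid for all $\mu$, apart from the very large ones which hold for all varieties or all subspace arrangements.

We prove two such bounds. The ideal $I_\mu$ of $X_\mu$ satisfies
$$
\operatorname{reg} I_\mu\le N+d-1\le 2N-2,\qquad \operatorname{reg} I_\mu\le C(d),
$$
where $C(d)$ depends neither on $N$ nor on the multiplicities (Theorems \ref{main} and \ref{uniform}). Thus the discriminant has the highest degree among the generators of all the ideals $I_\mu$, and for every $\mu$ a full set of generators is obtained from an explicit finite system of linear equations.

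In the next section we estimate the local cohomology of any union of flats of a hyperplane arrangement. The idea of comparing an ideal with its quotients by linear forms is due to Derksen and Sidman \cite{DS1,DS2}. We arrange these quotients into a complex.

In the third section the same complex is used on $(\PP^1)^N$ to prove a vanishing theorem for arbitrary unions of diagonals. This gives the first bound, and shows that the Hilbert function of $X_\mu$ is polynomial from degree $N-2$ on.

The second bound is proved in the fourth section. We use the fact that a form from $X_\mu$ satisfies a first order differential equation whose coefficients have degree bounded in terms of $d$. For pure powers such equations underlie Hilbert's covariant \cite{Hi}.

In the fifth section we show that the equations must have high degree when $\mu$ has many subset sums and no part equal to $1$. It follows that $C(d)\ge 2^d$, and that the first bound is nearly attained also by loci of dimension about $\log_2N$.

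\section{Unions of flats}

Let $S$ be an integral domain, $J\subset S$ an ideal and $E$ a finite set of non-zero elements of $S$. For $K\subset E$ denote by $\Delta_K$ the product of the elements of $K$ and put
$$
J_K=J\cap\Delta_KS=\Delta_K\,(J:\Delta_K).
$$
Take anticommuting variables $\xi_\ell$, $\ell\in E$, write $\xi_K$ for their product over $K$, and define the complex
\begin{equation}\label{complex}
C(J,E)=\bigoplus_{K\subset E}J_K\,\xi_K,\qquad \partial=\sum_{\ell\in E}\frac{\partial}{\partial\xi_\ell}.
\end{equation}
The term $J_K\xi_K$ is placed in cohomological degree $-|K|$, so the term of degree zero is $J$.

\begin{lemma}\label{homotopy}
The cohomology of $C(J,E)$ is annihilated by every $\ell\in E$.
\end{lemma}

\begin{proof}
If $\ell\notin K$ then $\ell J_K\subset J_{K\cup\{\ell\}}$. Hence multiplication by $\ell\xi_\ell$ preserves $C(J,E)$. Its anticommutator with $\partial$ is multiplication by $\ell$.
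\end{proof}

Now let $S=A[y_1,\dots,y_r]$, where $A$ is a polynomial algebra over $\CC$. We grade $S$ by the degree in $y$ and put $\mm=(y_1,\dots,y_r)$. We will use the following standard property of local cohomology: if the cohomology of a bounded complex $C$ of graded $S$-modules is annihilated by a power of $\mm$, then
\begin{equation}\label{torsion}
R\Gamma_\mm(C)\simeq C.
\end{equation}
In particular, such a complex is exact in every degree in which its terms have no local cohomology.

Let $E$ be a finite set of non-zero linear forms in $y$ with complex coefficients. We call an ideal {\it $E$-admissible} if it is a finite, possibly empty, intersection of prime ideals of the form $\mathfrak pS+(E')$, where $\mathfrak p\subset A$ is prime and $E'\subset E$. For $A=\CC$ these are the ideals of the unions of flats of the arrangement $E$.

If $J$ is $E$-admissible, then $(J:\Delta_K)$ is the intersection of those of the given primes which contain no element of $K$. Therefore $(J:\Delta_K)$ is $(E\setminus K)$-admissible.

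\begin{proposition}\label{local}
If $J$ is $E$-admissible, then $H^i_\mm(J)_e=0$ for all $i$ and all $e>|E|-r$.
\end{proposition}

\begin{proof}
We use induction on $|E|$. Suppose that $E$ spans a space of dimension $r-s$. After a linear change of variables we have $S=S'[u_1,\dots,u_s]$ and $J=J'S$, where $S'$ is generated over $A$ by $E$ and $J'\subset S'$ is $E$-admissible. With $\mm'=\mm\cap S'$ we have
$$
H^i_\mm(J)=H^{i-s}_{\mm'}(J')\otimes (u_1\cdots u_s)^{-1}\CC[u_1^{-1},\dots,u_s^{-1}].
$$
So we may assume that $E$ generates $\mm$. The case $r=0$ is trivial, so let $r\ge1$.

Fix $e>|E|-r$. For non-empty $K$ the inductive assumption, applied to $(J:\Delta_K)$, shows that $J_K$ has no local cohomology in degree $e$. Lemma \ref{homotopy} and (\ref{torsion}) then give
$$
R\Gamma_\mm(J)_e\simeq R\Gamma_\mm(C(J,E))_e\simeq C(J,E)_e.
$$
The cohomology on the left is concentrated in positive degrees, because $J$ has no $\mm$-torsion. The cohomology on the right is concentrated in non-positive degrees. Hence both are zero.
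\end{proof}

As a first application we bound the total degree of the equations in the roots. Let $\Lambda_N=\CC[x_1,\dots,x_N]^{S_N}$.

\begin{corollary}\label{total}
Let $Z\subset\CC^N$ be an $S_N$-invariant union of intersections of the hyperplanes $x_i=x_j$. The ideal of $\Lambda_N$ consisting of the polynomials vanishing on $Z$ is generated in total degree at most $N(N-1)$.
\end{corollary}

\begin{proof}
Let $J\subset\CC[x_1,\dots,x_N]$ be the ideal of $Z$. Consider the Koszul complex of $J$ with respect to the elementary symmetric polynomials $e_1,\dots,e_N$. Its cohomology has finite length. By Proposition \ref{local} its terms have no local cohomology in degrees greater than
$$
\binom N2-N+(1+2+\dots+N)=N(N-1).
$$
By (\ref{torsion}) the module $J/(e_1,\dots,e_N)J$ vanishes in these degrees. It remains to take $S_N$-invariants.
\end{proof}

\section{Vanishing theorem and degrees of the equations}

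Let $\Gamma$ be a simple graph with vertices $1,\dots,N$, and let $Y=(\PP^1)^N$. Each edge $ij$ determines the diagonal $x_i=x_j$ in $Y$. By a {\it $\Gamma$-flat} we mean an intersection of some of these diagonals.

\begin{thm}\label{graph}
Let $\mathcal J\subset\cO_Y$ be the ideal sheaf of any reduced union of $\Gamma$-flats. If $D_v\ge\deg_\Gamma(v)-1$ for every vertex $v$, then
$$
H^i(Y,\mathcal J(D_1,\dots,D_N))=0,\qquad i>0.
$$
\end{thm}

\begin{proof}
We use induction on the number of edges. Let $E$ be the set of edges and $\mathbf D=(D_1,\dots,D_N)$. For $K\subset E$ let $\mathcal J_K$ be the intersection of $\mathcal J$ with the ideal sheaf of the union of the diagonals from $K$. Formula (\ref{complex}) defines a complex of sheaves $\mathcal C$ with these terms.

Let $\mathcal J'_K$ be the ideal sheaf of the union of those of the given flats which lie in no diagonal from $K$. These are flats of the graph $\Gamma\setminus K$, and
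$$
\mathcal J_K(\mathbf D)\cong\mathcal J'_K\bigl(D_1-\deg_K(1),\dots,D_N-\deg_K(N)\bigr).
$$
For non-empty $K$ this sheaf has no higher cohomology by the inductive assumption. Since all such terms lie in negative degrees, we get
$$
H^i(Y,\mathcal J(\mathbf D))=\mathbb H^i(Y,\mathcal C(\mathbf D)),\qquad i>0.
$$
It is therefore enough to show that $\mathcal H(\mathbf D)$ has no higher cohomology for each cohomology sheaf $\mathcal H$ of $\mathcal C$.

Let $\Gamma_1,\dots,\Gamma_c$ be the connected components of $\Gamma$, where $\Gamma_\alpha$ has $n_\alpha$ vertices and edge set $E_\alpha$. The equations of the diagonals from $E$ generate the ideal of the smallest $\Gamma$-flat $Y_0\cong(\PP^1)^c$. By Lemma \ref{homotopy}, $\mathcal H$ is a coherent sheaf on $Y_0$.

Let the group $G=PGL_2(\CC)^c$ act on $Y$, with the factor number $\alpha$ acting diagonally on the coordinates from $\Gamma_\alpha$. This action preserves every $\Gamma$-flat and is transitive on $Y_0$. So $\mathcal H$ is a homogeneous vector bundle on $Y_0$, and we need to know the weights of its fibre at the origin.

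On the chart $\CC^N\subset Y$ identify the edge $ij$, $i<j$, with the form $x_i-x_j$. Let $S^0$ be the algebra generated by $E$, and choose one coordinate $t_\alpha$ from each component. Then $\CC[x_1,\dots,x_N]=S^0[t_1,\dots,t_c]$. The ideal of our union is extended from an ideal $J^0\subset S^0$, and on this chart $\mathcal C$ is
$$
C(J^0,E)\otimes\CC[t_1,\dots,t_c].
$$
The fibre of $\mathcal H$ at the origin is thus a cohomology group of $C(J^0,E)$. The dilations in $G$ act on it according to the multidegree $(g_1,\dots,g_c)$, where $g_\alpha$ is the degree in the forms from $E_\alpha$.

Fix $\alpha$ and write $S^0=A[y_1,\dots,y_{n_\alpha-1}]$, where $A$ is generated by $E\setminus E_\alpha$ and the $y_i$ form a basis of the span of $E_\alpha$. The ideal $(J^0:\Delta_K)$ is $(E_\alpha\setminus K)$-admissible, and $\Delta_K$ has degree $|K\cap E_\alpha|$ in $y$. By Proposition \ref{local} no term of $C(J^0,E)$ has local cohomology in degree greater than $|E_\alpha|-n_\alpha+1$. By Lemma \ref{homotopy} and (\ref{torsion}) all multidegrees in the fibre of $\mathcal H$ satisfy
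\begin{equation}\label{weights}
g_\alpha\le|E_\alpha|-n_\alpha+1,\qquad\alpha=1,\dots,c.
\end{equation}

The stabiliser of the origin in $G$ is connected and solvable. Hence $\mathcal H$ has a filtration whose quotients are homogeneous line bundles. Weight one corresponds to the cotangent bundle $\cO(-2)$ of $\PP^1$, so these quotients are $\cO(-2g_1,\dots,-2g_c)$ with $g_\alpha$ as in (\ref{weights}). After the twist by $\mathbf D$ the degree on the factor number $\alpha$ is
$$
\sum_{v\in\Gamma_\alpha}D_v-2g_\alpha\ge(2|E_\alpha|-n_\alpha)-2(|E_\alpha|-n_\alpha+1)=n_\alpha-2\ge-1.
$$
By the K\"unneth formula such line bundles have no higher cohomology.
\end{proof}

Let $X\subset\PP^N$ be a closed subvariety, possibly reducible, with ideal sheaf $\mathcal I_X$ and homogeneous ideal $I_X$. The ideal is called {\it $m$-regular} if $H^i(\mathcal I_X(m-i))=0$ for all $i>0$, and $\operatorname{reg}I_X$ is the least such $m$. An $m$-regular ideal is generated in degrees at most $m$, and its $j$-th syzygies are generated in degrees at most $m+j$ (see \cite[Section 1.8]{La}).

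\begin{lemma}\label{reg}
If $\dim X=d$ and $H^i(\mathcal I_X(D))=0$ for all $i>0$ and $D\ge D_0$, where $D_0\ge0$, then $\operatorname{reg}I_X\le D_0+d+1$.
\end{lemma}

\begin{proof}
Put $m=D_0+d+1$. For $i\le d+1$ we have $m-i\ge D_0$. For $i\ge d+2$ both $H^{i-1}(\cO_X(m-i))$ and $H^i(\cO_{\PP^N}(m-i))$ vanish.
\end{proof}

\begin{thm}\label{main}
Let $X\subset\PP^N$ be a coincident root locus, or any union of such loci, and let $d=\dim X<N$. Then the following hold:

$1)$ $H^i(\PP^N,\mathcal I_X(D))=0$ for all $i>0$ and $D\ge N-2$.

$2)$ The Hilbert function of $X$ equals its Hilbert polynomial in all degrees $D\ge N-2$.

$3)$ $\operatorname{reg}I_X\le N+d-1\le2N-2$.
\end{thm}

\begin{proof}
The multiplication of linear forms gives a finite map $\rho:Y\to\PP^N$. It is the quotient by $S_N$, and $\rho^*\cO(1)=\cO(1,\dots,1)$. The reduced preimage of $X$ is a union of flats of the complete graph. If $\mathcal J$ is its ideal sheaf, then $\mathcal I_X=(\rho_*\mathcal J)^{S_N}$ is a direct summand of $\rho_*\mathcal J$. So $H^i(\mathcal I_X(D))$ is a direct summand of $H^i(Y,\mathcal J(D,\dots,D))$, and the first part follows from Theorem \ref{graph}.

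For $D\ge N-2$ we now have $\dim(I_X)_D=\chi(\mathcal I_X(D))$, which gives the second part. The third part follows from Lemma \ref{reg}.
\end{proof}

For the discriminant we have $\mathcal I_X=\cO(2-2N)$, so none of the three bounds can be improved in general.

Let us state the result in terms of symmetric polynomials. Write a binary form as
$$
F(z)=a_0+a_1z+\dots+a_Nz^N=a_0\prod_{i=1}^N(1-x_iz).
$$
Setting $a_0=1$ identifies the forms of degree $D$ in $a_0,\dots,a_N$ with the space $\Lambda_N^{D}\subset\Lambda_N$ of the polynomials having degree at most $D$ in each variable.

\begin{corollary}\label{system}
For every $\mu$ the homogeneous ideal $I_\mu$ is generated by the solutions $f\in\Lambda_N^D$, $D\le N+d-1$, of the linear condition
$$
f(\underbrace{y_1,\dots,y_1}_{\mu_1},\dots,\underbrace{y_d,\dots,y_d}_{\mu_d})\equiv0.
$$
\end{corollary}

\section{Bound independent of the multiplicities}

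In this section it costs nothing to allow more variables and non-linear factors. Fix positive integers $h$ and $\delta_1,\dots,\delta_l$. For positive integers $\mu_1,\dots,\mu_l$ consider the projective variety $X$ of the forms
$$
F=f_1^{\mu_1}\cdots f_l^{\mu_l},
$$
where $f_i$ is a form of degree $\delta_i$ in $h+1$ variables. It is the image of a product of projective spaces under a finite map, and its dimension
$$
d=\sum_{i=1}^l\left(\binom{h+\delta_i}{h}-1\right)
$$
does not depend on the exponents. For $h=\delta_1=\dots=\delta_l=1$ we have $X=X_\mu$ and $d=l$.

\begin{thm}\label{uniform}
The regularity of $I_X$ is bounded by a constant depending only on $h$ and $\delta_1,\dots,\delta_l$. In particular, $\operatorname{reg}I_\mu\le C(d)$ for all partitions $\mu$ with $d$ parts.
\end{thm}

We write the forms as polynomials in $z=(z_1,\dots,z_h)$ and put $a_0=F(0)$. Let $U\subset X$ be the affine part $a_0\ne0$, on which we normalise $F(0)=f_i(0)=1$.

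Let $B$ be the polynomial algebra in the $d$ remaining coefficients of $f_1,\dots,f_l$. We grade it by giving degree $|\beta|$ to a coefficient of $z^\beta$. Then $A=\CC[U]$ is the graded subalgebra of $B$ generated by the coefficients of $F$.

Denote by $R_D\subset A$ the space of polynomials of degree at most $D$ in these coefficients. The sum $\bigoplus_DR_D$ is the homogeneous coordinate ring of $X$. Since the generators of $A$ have positive degrees, the homogeneous components of $A$ satisfy
\begin{equation}\label{AR}
A_e\subset R_e.
\end{equation}
Put $\delta=\delta_1+\dots+\delta_l$ and $M=\delta\,(\delta!)^d$.

\begin{lemma}\label{ode}
There are polynomials $Q,P_1,\dots,P_h$ in $z$, of degree at most $M$ and with coefficients in $R_M$, such that $Q(0)=1$ and
\begin{equation}\label{eq}
Q\,\frac{\partial F}{\partial z_j}=P_jF,\qquad j=1,\dots,h.
\end{equation}
Their coefficients generate $A$ and have degree at most $M$ in $B$.
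\end{lemma}

\begin{proof}
We claim that the coefficients of $F$ of degrees $1,\dots,\delta$ have no common zeros in $\operatorname{Spec}B$ except the origin. Take a common zero and restrict $F$ to a line through $z=0$ with parameter $t$. The result is $\prod_i(1-w_it)^{m_i}$, with at most $\delta$ distinct non-zero numbers $w_i$ and positive $m_i$. We have $\sum_im_iw_i^r=0$ for $r=1,\dots,\delta$. By the Vandermonde determinant the product is empty. Hence $F=1$ and all $f_i=1$.

Raise these coefficients to powers of degree $\delta!$ and take $d$ generic linear combinations. They form a homogeneous system of parameters of $B$ and generate a subalgebra $B_0\subset A$. The module $B$ is free over $B_0$, of rank at most $(\delta!)^d$.

Let $Q\in B_0[z]$ be the determinant of multiplication by $q=f_1\cdots f_l$ on the free $B_0[z]$-module $B[z]$. Then $Q(0)=1$, the degree of $Q$ is at most $M$, and the coefficient of $z^\beta$ in $Q$ is homogeneous of degree $|\beta|$. By the Cayley--Hamilton theorem $q$ divides $Q$ in $B[z]$. Therefore
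$$
P_j=Q\,F^{-1}\frac{\partial F}{\partial z_j}=Q\sum_i\mu_if_i^{-1}\frac{\partial f_i}{\partial z_j}
$$
is a polynomial of degree less than $M$. Since $F^{-1}\in A[[z]]$, the coefficient of $z^\beta$ in $P_j$ lies in $A_{|\beta|+1}$. By (\ref{AR}) all coefficients of $Q$ and $P_j$ lie in $R_M$.

Finally, the equations (\ref{eq}) together with $F(0)=Q(0)=1$ express the coefficients of $F$ recursively as polynomials in those of $Q$ and $P_j$.
\end{proof}

Let $\PP^r$ be the projective space of all tuples $(Q,P_1,\dots,P_h)$ of complex polynomials of degree at most $M$. Lemma \ref{ode} gives a closed embedding of $U$ into the chart $Q(0)\neq0$ of $\PP^r$. Let $W\subset\PP^r$ be the closure of $U$. It is an irreducible variety of dimension $d$, and $\deg W\le M^d$ by B\'ezout's theorem. Note that $r$, $d$ and $M$ do not depend on the exponents. We write $\cO_W(1)$ for the hyperplane bundle of $\PP^r$ restricted to $W$.

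At every point of $W$ the system (\ref{eq}) is linear in the polynomial $F$ of degree at most $\sum\mu_i\delta_i$. Its space of solutions has dimension at most one. Indeed, if $Q\ne0$ then the ratio of two non-zero solutions is constant, and if $Q=0$ then the only solution is zero. On the other hand, there is a non-zero solution over the dense subset $U$, and hence everywhere on $W$.

So the system has constant rank. Its solution defines a morphism
$$
\pi:W\to X,
$$
which is the identity on $U$. Put $L=\pi^*\cO_X(1)$, and let $V$ be the space of linear functions of $F$. The transposed system gives an exact sequence of vector bundles
\begin{equation}\label{bundles}
0\to\mathcal K\to\mathcal E\to V\otimes\cO_W\to L\to0,
\end{equation}
where $\mathcal E$ is a direct sum of copies of $\cO_W(-1)$.

The degree of $L$ grows with the exponents. To deal with this we need Fujita's vanishing theorem \cite{Fu} in families. The proof is that of \cite[Theorem 1.4.35]{La}, carried out over a base.

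\begin{lemma}\label{fujita}
Given $r$ and $m$, there is $c_0\ge0$ with the following property. For every irreducible reduced subvariety $W\subset\PP^r$ of degree at most $m$, every nef line bundle $\mathcal L$ on $W$ and every $c\ge c_0$ we have
$$
H^i(W,\mathcal L(c))=0,\qquad i>0,
$$
and the restriction $H^0(\PP^r,\cO(c))\to H^0(W,\cO_W(c))$ is surjective.
\end{lemma}

\begin{proof}
Such subvarieties have only finitely many Hilbert polynomials, so they occur among the fibres of one flat family over a base of finite type \cite{Gr}. Their ideals have bounded regularity, which gives the last claim.

For the first claim it is enough, by Noetherian induction on the base, to prove the following. Let $T$ be an irreducible affine variety and $\mathcal F$ a coherent sheaf on a closed subscheme $\mathcal W\subset\PP^r\times T$. Then there are $c_0$ and a non-empty open set $T'\subset T$ such that $\mathcal F_t\otimes\mathcal L(c)$ has no higher cohomology for all $t\in T'$, all $c\ge c_0$ and all nef $\mathcal L$ on $\mathcal W_t$.

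We use induction on the dimension of the support of $\mathcal F$. The property is preserved by the twists $\cO(a)$. It is also preserved by extensions, since by generic flatness a short exact sequence stays exact on the general fibre. Every $\mathcal F$ has a finite filtration with quotients $\cO_Z(a)$, where $Z$ is an irreducible reduced subvariety of the support. So we may take $\mathcal F=\cO_Z$ and assume that $Z$ dominates $T$.

Let $f:Z'\to Z$ be a projective resolution of singularities. After shrinking $T$ we may assume that $Z'$ is smooth over $T$, that $f_t$ is birational on each component of $Z'_t$, and that the formation of $\mathcal N=f_*\omega_{Z'/T}$ commutes with restriction to the fibres. For $c\ge1$ the bundle $\mathcal L(c)$ is ample, so its pull-back to $Z'_t$ is nef and big. The Grauert--Riemenschneider and Kawamata--Viehweg theorems \cite[Section 4.3]{La} give
$$
H^i(Z_t,\mathcal N_t\otimes\mathcal L(c))=H^i\bigl(Z'_t,\omega_{Z'_t}\otimes f_t^*(\mathcal L(c))\bigr)=0,\qquad i>0.
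$$
The sheaf $\mathcal N$ is torsion-free of rank one, so it embeds into $\cO_Z(a)$ for some $a$. The cokernel has smaller support, and the induction is complete.
\end{proof}

Take $c_0$ from Lemma \ref{fujita} for our $r$ and $m=M^d$, and put
$$
c=c_0+d,\qquad b=Mc.
$$
These numbers do not depend on the exponents. Since $L$ is nef,
\begin{equation}\label{acyclic}
H^i(W,L^{D}(c'))=0\quad\text{for } i>0,\ D\ge0,\ c'\ge c_0.
\end{equation}
The next statement is the key step. Its proof is in the spirit of the vector bundle method of Gruson, Lazarsfeld and Peskine \cite{GLP}.

\begin{proposition}\label{mult}
For $D\ge3d$ the multiplication map
$$
S^DV\otimes H^0(W,\cO_W(c))\to H^0(W,L^D(c))
$$
is surjective.
\end{proposition}

\begin{proof}
Consider the Koszul complex $\mathcal G$ of the map $\mathcal E\to V\otimes\cO_W$, with terms
$$
\mathcal G^{-j}=\Lambda^j\mathcal E\otimes S^{D-j}V,\qquad0\le j\le D.
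$$
The sequence (\ref{bundles}) splits locally, so the cohomology sheaf of $\mathcal G$ in degree $-j$ is $\Lambda^j\mathcal K\otimes L^{D-j}$. Our map is the composition
$$
H^0(\mathcal G^0(c))\to\mathbb H^0(\mathcal G(c))\to H^0(L^D(c)).
$$

The first arrow is surjective if $H^j(\mathcal G^{-j}(c))=0$ for all $j\ge1$. The sheaf $\mathcal G^{-j}(c)$ is a sum of copies of $\cO_W(c-j)$. So this holds by (\ref{acyclic}) for $j\le d$, and for reasons of dimension for $j>d$.

The second arrow is surjective if
\begin{equation}\label{obstr}
H^{j+1}\bigl(\Lambda^j\mathcal K\otimes L^{D-j}(c)\bigr)=0,\qquad1\le j<d.
\end{equation}
Let $\mathcal M=\mathcal E/\mathcal K$ be the kernel of $V\otimes\cO_W\to L$. We have the exact Koszul sequences
\begin{equation}\label{right}
0\to\Lambda^j\mathcal K\to\Lambda^j\mathcal E\to\Lambda^{j-1}\mathcal E\otimes\mathcal M\to\dots\to S^j\mathcal M\to0,
\end{equation}
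\begin{equation}\label{left}
\dots\to\Lambda^3V\otimes L^{-2}\to\Lambda^2V\otimes L^{-1}\to\mathcal M\to0.
\end{equation}

Let $0\le i\le j<d$. The $i$-th tensor power of (\ref{left}) gives a left resolution of
$$\mathcal M^{\otimes i}\otimes L^{D-j}(c-j+i),$$
whose term number $t\ge0$ is a sum of copies of $L^{D-j-i-t}(c-j+i)$. For $t<d$ these terms have no higher cohomology by (\ref{acyclic}). Since $\dim W=d$, the resolved sheaf has no higher cohomology either.

The bundle $S^i\mathcal M$ is a direct summand of $\mathcal M^{\otimes i}$. Thus (\ref{right}), twisted by $L^{D-j}(c)$, is a right resolution of length $j$ by sheaves without higher cohomology. This proves (\ref{obstr}).
\end{proof}

\begin{corollary}\label{conductor}
For $D\ge3d$ multiplication by $a_0^b$ maps $H^0(\cO_X(D))$ into $R_{D+b}$ and annihilates $H^i(\cO_X(D))$ for all $i>0$.
\end{corollary}

\begin{proof}
Trivialise $L$ and $\cO_W(1)$ over $U$ by the sections $a_0$ and $Q(0)$. The spaces of sections below then become subspaces of $A$. By Lemmas \ref{ode} and \ref{fujita} we have $H^0(\cO_W(c))\subset R_b$. Proposition \ref{mult} now gives
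\begin{equation}\label{incl}
H^0(X,\cO_X(D))\subset H^0(W,L^D(c))\subset R_{D+b},\qquad D\ge3d,
\end{equation}
which proves the first claim.

Put $\mathcal F=\pi_*\cO_W(c)$. The inclusions (\ref{incl}) are maps of graded modules over $\bigoplus_DR_D$, so they define maps of sheaves
$$
\cO_X\to\mathcal F\to\cO_X(b).
$$
The composition is multiplication by $a_0^b$. It remains to see that $\mathcal F(D)$ has no higher cohomology for $D\ge0$.

For $i>0$ and large $D$ the sheaf $(R^i\pi_*\cO_W(c))(D)$ is generated by its global sections, and these form the space $H^i(W,L^D(c))=0$. So the higher direct images vanish. Hence $H^i(X,\mathcal F(D))=H^i(W,L^D(c))=0$ for all $D\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
The variety $X$ is invariant under $GL_{h+1}(\CC)$. So Corollary \ref{conductor} stays true if we replace $a_0^b$ by $F(\zeta)^b$ for any point $\zeta$, or by a linear combination of such functions of $F$. These functions have no common zeros. Therefore we can choose $d+1$ linear combinations $\phi_0,\dots,\phi_d$ without common zeros on $X$. Their Koszul complex
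$$
\dots\to\cO_X(D-2b)^{\oplus\binom{d+1}{2}}\to\cO_X(D-b)^{\oplus(d+1)}\to\cO_X(D)\to0
$$
is exact. Hence the map
\begin{equation}\label{phi}
(\phi_0,\dots,\phi_d):H^i(\cO_X(D-b))^{\oplus(d+1)}\to H^i(\cO_X(D))
\end{equation}
is surjective whenever $H^{i+t}(\cO_X(D-(t+1)b))=0$ for all $t\ge1$.

Put $D_i=3d+(2d-2i+1)b$. We prove by descending induction on $i$ that for $1\le i\le d$
$$
H^i(\cO_X(D))=0,\qquad D\ge D_i.
$$
For $D\ge D_i$ and $t\ge1$ we have $D-(t+1)b\ge D_{i+t}$, and the cohomology above degree $d$ is always zero. So (\ref{phi}) is surjective. Since $D-b\ge3d$, this map is zero by Corollary \ref{conductor}.

In the same way (\ref{phi}) is surjective for $i=0$ and $D\ge D_0$, and by Corollary \ref{conductor} its image lies in $R_D$. Thus $H^0(\cO_X(D))=R_D$.

We have shown that $\mathcal I_X(D)$ has no higher cohomology for $D\ge D_0$. By Lemma \ref{reg}
$$
\operatorname{reg}I_X\le4d+1+(2d+1)b.\qedhere
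$$
\end{proof}

\section{Subset sums and the lower bound}

We return to binary forms. For a union $X\subset\PP^N$ of coincident root loci let
$$
\Sigma(X)=\{\,s\in\{0,1,\dots,N\}\mid(1-z)^s\in X\,\}.
$$
Here $(1-z)^s$ is regarded as a form of degree $N$, with a root of multiplicity $N-s$ at infinity. In particular, $\Sigma(X_\mu)$ is the set of all sums of subcollections of the parts of $\mu$.

\begin{proposition}\label{lower}
Every element of $I_X$ of degree less than $|\Sigma(X)|$ vanishes at the form $1-z$. Hence, if $1\notin\Sigma(X)$, such elements do not define $X$ even as a set.
\end{proposition}

\begin{proof}
Let $f\in\Lambda_N^D$ vanish on $X$, where $D<|\Sigma(X)|$. Since $X$ is invariant under dilations, we may assume that $f$ is homogeneous in $x_1,\dots,x_N$, of some degree $e$. Its value at $1-z$ is the coefficient of $x_1^e$, which is zero if $e>D$.

Let $e\le D$. Write $f$ as a polynomial in the power sums $p_r=\sum x_i^r$ and substitute $p_r=s$ for all $r$. The result is a polynomial in $s$ of degree at most $e$, which for $s=0,\dots,N$ gives the value of $f$ at $(1-z)^s$. It vanishes on $\Sigma(X)$, so it is identically zero.
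\end{proof}

\begin{corollary}
Let $d\ge2$ and let $\mu$ have the parts $3,2,4,8,\dots,2^{d-1}$, so that $N=2^d+1$. The largest degree of a minimal generator of $I_\mu$ lies between $N-1$ and $N+d-1$. In particular, $C(d)\ge2^d$.
\end{corollary}

\begin{proof}
The subset sums of $\mu$ are all integers from $0$ to $N$ except $1$ and $N-1$. Now apply Proposition \ref{lower} and Theorem \ref{main}.
\end{proof}

The proposition also shows that Theorem \ref{uniform} does not extend to unions. For $N\ge4$ the union of the surfaces $X_{(N-s,s)}$, $2\le s\le N/2$, requires an equation of degree at least $N-1$.

When there are two multiplicities, the subset sums have a meaning in the theory of Jack polynomials. Let $\mu$ have $n$ parts equal to $u$ and $m$ parts equal to $v$, and put $k=u/v$. The subset sums divided by $u$ are the numbers
$$
i+k^{-1}j,\qquad0\le i\le n,\quad0\le j\le m,
$$
which have the same form as the special values of $p_0$ in \cite{SV2}.

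Take the integral form $J_\lambda$ of the Jack symmetric function with Macdonald's parameter $\alpha=-k^{-1}$, where $\lambda$ is the rectangle with $n+1$ rows and $m+1$ columns, and replace $p_r$ by $p_r/u$. The result vanishes on $X_\mu$. For generic $k$ this is proved in \cite{SV1}, and it extends to all $k\neq 0$ because $J_\lambda$ is polynomial in $\alpha$. By the evaluation formula \cite[Chapter VI, (10.25)]{Ma} its value at $(1-z)^s$ is
$$
\prod_{i=0}^n\prod_{j=0}^m\left(\frac su-i-k^{-1}j\right).
$$
So if $u,v>1$ and the numbers $i+k^{-1}j$ are distinct, then this Jack function is an equation of the least possible degree separating $X_\mu$ from the form $1-z$.

\section{Concluding remarks}

The proof of Theorem \ref{uniform} does not give a numerical value of $C(d)$. The only non-explicit step is Lemma \ref{fujita}. It would be interesting to know whether the true growth of $C(d)$ is exponential.

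Our results bound the degrees of the generators and of all their syzygies, but they do not give a minimal set of generators or a closed formula for the Hilbert function. In the cases studied in \cite{FJMM,KMSV} explicit bases of the ideal come from Jack polynomials. We do not know what should replace them when there are three or more different multiplicities.

\end{document}
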